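\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=28mm]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\eqdistr}{\stackrel{d}{=}}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The arcsine law is extremal]{The arcsine law is extremal for random walks in every dimension}
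\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_1,S_2,\ldots$ be a random walk in $\R^D$ with independent identically distributed increments, and let $A$ be any Borel set with $\P[S_i\in A]=1/2$ for all $i$. We prove that the number $N_n$ of visits to $A$ up to time $n$ satisfies
$$
\E\psi(N_n)\le \frac1{4^n}\sum_{m=0}^n\binom{2m}{m}\binom{2n-2m}{n-m}\psi(m)
$$
for every convex function $\psi$. Thus the discrete arcsine law is the largest occupation law in the convex order. This is a case of a sharp inequality for arbitrary sets and arbitrary exchangeable increments. It yields a necessary and sufficient condition for the arcsine limit theorem in any dimension. It also shows that the time spent by Brownian motion in a cone is dominated by a generalized arcsine law, with equality only for half-spaces.

We then prove that the multidimensional arcsine law of Kabluchko, Vysotsky and Zaporozhets is extremal, in a corresponding sense, among all images of symmetric random walks under odd maps into $\R^d$. Geometrically, this is a discrete waist inequality: among zero sets of generic odd maps that are linear on the Weyl chambers of type $B_n$, linear subspaces minimize every entry of the mean $h$-vector of the section of a chamber. An analogous result holds for random bridges.
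\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:main}

\subsection{Introduction}
Take a random walk $S_i=\xi_1+\ldots+\xi_i$ on the real line with i.i.d.\ increments whose law is symmetric and has no atoms. Let $N_n$ be the number of $i\le n$ with $S_i>0$. Sparre Andersen~\cite{SA49,SA} found that $N_n$ always follows the \emph{discrete arcsine law}
\begin{equation}\label{eq:arcsine}
\P[N_n=m]=\frac1{4^n}\binom{2m}{m}\binom{2n-2m}{n-m},\qquad 0\le m\le n.
\end{equation}
More generally, for any i.i.d.\ increments with $\P[S_i>0]=p\in(0,1)$ for all $i$,
\begin{equation}\label{eq:polya}
\P[N_n=m]=\binom{m+p-1}{m}\binom{n-m-p}{n-m},\qquad 0\le m\le n.
\end{equation}
In this case $N_n/n$ converges weakly to a variable $Z_p$ with the \emph{generalized arcsine density}
$$
\frac{\sin\pi p}{\pi}\,x^{p-1}(1-x)^{-p},\qquad 0<x<1.
$$
See~\cite{Spitzer} for the general limit theorem and~\cite{Levy,GS} for continuous time.

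Two ways of carrying these laws to higher dimensions have been pursued. The first replaces the half-line by a subset of $\R^D$. Bingham and Doney~\cite{BD} asked for the law of the time spent by Brownian motion in a cone, and computed three moments for the quadrant. Later work has produced further moments~\cite{Desbois}, the behaviour of the law near zero~\cite{MW}, and results on the union of two opposite quadrants~\cite{ES,Profeta}. These papers concern particular processes and sets. They leave open what remains of the universality of~\eqref{eq:arcsine} when the set is not a half-space.

The second way is due to Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ}, building on their work~\cite{KVZ17}. For a symmetric walk in $\R^d$ in general position they proved that
\begin{equation}\label{eq:KVZ}
\sum_{1\le i_1<\ldots<i_k\le n}\P[0\notin\conv(S_{i_1},\ldots,S_{i_k})]
=2\binom nk\frac{B(k,d-1)+B(k,d-3)+\ldots}{2^kk!}.
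\end{equation}
Here $\conv$ is the convex hull and $B(k,j)$ is the coefficient of $t^j$ in $(t+1)(t+3)\ldots(t+2k-1)$. For $d=1$ this lists the factorial moments of~\eqref{eq:arcsine}. Recently Kabluchko and Tarasov~\cite{KT} obtained the case $k=n$ by wall-crossing, and Bolotin and Zaporozhets~\cite{BZ} extended that case to walks without symmetry or general position, in terms of the cycles of a random permutation. All these identities rely on the linear dependence of the points on the increments.

The purpose of this paper is to show that in both settings the arcsine law survives the loss of linearity, as a sharp inequality. Write $X\cx X'$ if $\E\psi(X)\le\E\psi(X')$ for all convex $\psi\colon\R\to\R$. This is the \emph{convex order}: the means agree and $X'$ is more spread out. Our first main result, Theorem~\ref{theo:convex}, bounds the occupation time of an \emph{arbitrary} Borel set in this order by the law that the one-dimensional theory would predict. It also identifies the cases of equality. We do not compute the law sought in~\cite{BD}, but we obtain a bound on it for every cone, and determine exactly when it is an arcsine law. Our second main result, Theorem~\ref{theo:waist}, treats the images of a symmetric walk under \emph{arbitrary} odd maps into $\R^d$, and has~\eqref{eq:KVZ} as its equality case. To our knowledge, both theorems are new.

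The results have a geometric meaning. In~\cite{KVZ}, the law~\eqref{eq:arcsine} was identified with that of the number of vertices of a random Weyl chamber lying in a half-space. We show that for any two-colouring of the vertices in which opposite vertices have different colours, the number of red vertices is smaller than this in the convex order. This is an isoperimetric inequality. In codimension $d$ we compare the zero set of an odd map with a linear subspace, in the spirit of Gromov's waist theorem~\cite{Gromov}.

The main idea is to group the chambers into columns, obtained by inserting one increment at all possible times, and to merge the chambers of a column one by one. Each merge changes a certain polynomial by a term of known sign. For colourings this is a one-line identity. In higher codimension it is an inequality between ranks of bilinear forms over a field of characteristic two, and the Borsuk--Ulam theorem guarantees that the forms do not vanish.

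\subsection{Arcsine inequality for occupation times}
Let $\xi_1,\ldots,\xi_n$ be random vectors in $\R^D$ with partial sums $S_1,\ldots,S_n$. The only assumption is:
\begin{itemize}
\item[(Ex)] \textit{Exchangeability:} The joint law of $\xi_1,\ldots,\xi_n$ is invariant under permutations.
\end{itemize}
Fix Borel sets $A_1,\ldots,A_n\subset\R^D$. For a non-empty $I\subset\{1,\ldots,n\}$, let $\chi(I)$ be the indicator of the event $\sum_{i\in I}\xi_i\in A_{\#I}$. Let $\pi$ be a uniform random permutation of $\{1,\ldots,n\}$, independent of the increments, whose cycles we regard as sets. We compare
$$
N_n=\sum_{i=1}^n\ind_{\{S_i\in A_i\}}
\qquad\text{and}\qquad
\widetilde N_n=\sum_{c\text{ cycle of }\pi}\#c\cdot\chi(c).
$$
The extent to which the sets fail to behave like a half-space is measured by
$$
\delta_n=\sum_{1\le i<k\le n}\P\bigl[\chi(\{1,\ldots,i\})=\chi(\{i+1,\ldots,k\})\ne\chi(\{1,\ldots,k\})\bigr].
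$$

\begin{theorem}\label{theo:convex}
Under assumption \textup{(Ex)}, for arbitrary Borel sets $A_1,\ldots,A_n$,
$$
N_n\cx\widetilde N_n.
$$
More precisely, there are $\gamma_0,\ldots,\gamma_{n-2}\ge0$ with sum $\delta_n/2$ such that for every function $\psi$,
\begin{equation}\label{eq:second_diff}
\E\psi(\widetilde N_n)-\E\psi(N_n)=\sum_{j=0}^{n-2}\gamma_j\bigl(\psi(j)-2\psi(j+1)+\psi(j+2)\bigr).
\end{equation}
In particular, $N_n\eqdistr\widetilde N_n$ if and only if $\delta_n=0$.
\end{theorem}

If all $A_i$ equal the same half-space bounded by a linear hyperplane, then $\delta_n=0$ and we recover Sparre Andersen's theorem. The sufficiency of $\delta_n=0$ for equality goes back to the combinatorial theorem of Bohnenblust; see~\cite{Spitzer,Farrell,FS}.

\begin{corollary}\label{cor:polya}
Let the increments be i.i.d., and let $\P[S_i\in A_i]=p\in(0,1)$ for $1\le i\le n$. Then for every convex $\psi$,
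\begin{equation}\label{eq:polya_bound}
\E\psi(N_n)\le\sum_{m=0}^n\binom{m+p-1}{m}\binom{n-m-p}{n-m}\psi(m).
\end{equation}
\end{corollary}

\begin{proof}
Given $\pi$, the marks $\chi(c)$ are independent Bernoulli variables with mean $p$. By the exponential formula for cycles, $\E z^{\widetilde N_n}$ is the coefficient of $x^n$ in
$$
\exp\Bigl(\sum_{k\ge1}\frac{x^k}{k}(pz^k+1-p)\Bigr)=(1-zx)^{-p}(1-x)^{p-1}.
$$
Hence $\widetilde N_n$ has the law~\eqref{eq:polya}.
\end{proof}

\begin{example}
Let the increments be i.i.d.\ and isotropic with no atoms, and let $A_i=A$ be a cone covering a fraction $p$ of the unit sphere. It need not be convex or connected. Then~\eqref{eq:polya_bound} applies. For \emph{every} such cone with null boundary, the bound is the best possible one over isotropic walks. Indeed, give the increments length $e^{\lambda U}$, with $U$ uniform on $[0,1]$. As $\lambda\to\infty$, with probability tending to one each $\chi(I)$ is decided by the longest increment in $I$, so $\delta_n\to0$.
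\end{example}

\begin{remark}
The convex order cannot be improved to stochastic domination of $|N_n-\E N_n|$. Let the increments be $1,2,4,8$ in random order with random signs, and let $A_1=(-\infty,0)$, $A_2=A_3=A_4=(0,\infty)$. Then $\widetilde N_4$ has the law~\eqref{eq:arcsine}. The walk changes sign at step $i\ge2$ with probability $1/(2i)$, independently over $i$. This gives $\P[N_4=2]=25/192$, which is less than $\P[\widetilde N_4=2]=27/192$.
\end{remark}

Next let $n\to\infty$. On the half-line, Spitzer~\cite{Spitzer} proved that the arcsine limit theorem holds when the probabilities $\P[S_i>0]$ converge in the Ces\`aro sense. The following is the corresponding criterion for all sets in all dimensions.

\begin{theorem}\label{theo:limit}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ in $\R^D$, let $A_1,A_2,\ldots$ be Borel sets, and let $0<p<1$. Then $N_n/n$ converges weakly to $Z_p$ if and only if
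\begin{equation}\label{eq:spitzer}
\frac1n\sum_{i=1}^n\P[S_i\in A_i]\to p\qquad\text{and}\qquad\frac{\delta_n}{n^2}\to0.
\end{equation}
Under the first condition alone, every weak limit point $T$ of $N_n/n$ satisfies $T\cx Z_p$.
\end{theorem}

In continuous time we can describe the extremal sets explicitly.

\begin{theorem}\label{theo:levy}
Let $(X_t)$ be a L\'evy process in $\R^D$, and let $A$ be a Borel set with $\P[X_t\in A]=p\in(0,1)$ for $0<t\le1$. Then
$$
T:=\int_0^1\ind_{\{X_t\in A\}}\,dt\cx Z_p.
$$
Suppose also that each $X_t$, $t>0$, has an almost everywhere positive density. If $A$ agrees up to a null set with a half-space bounded by a linear hyperplane, then $T\eqdistr Z_p$. For every other $A$ we have $\Var T<\Var Z_p$.
\end{theorem}

\begin{example}
Theorem~\ref{theo:levy} applies to any strictly stable process and any Borel cone $A$ with $0<\P[X_1\in A]<1$. In the setting of~\cite{BD}, the time spent by Brownian motion in the positive orthant of $\R^D$ is dominated by $Z_p$ with $p=2^{-D}$. No cone other than a half-space has a generalized arcsine law as its Brownian occupation law.
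\end{example}

\subsection{Multidimensional arcsine inequality for random walks}
We now replace the two colours by vectors in $\R^d$. This requires an object that plays the part of the law of $N_n$. It was observed in~\cite{KVZ} that for $d\ge2$ the quantities~\eqref{eq:KVZ} do not lead to the moments of a distribution on $[0,1]$. We use $h$-vectors, following Welzl~\cite{Welzl} and Wagner and Welzl~\cite{WW}.

Say that $y_1,\ldots,y_n\in\R^d$ are \emph{in general position} if any $d$ or fewer of them are linearly independent. Call a set $I$ of indices \emph{absorbing} if $0\in\conv(y_i\colon i\in I)$. In general position this forces $\#I\ge d+1$, and we define the polynomial
\begin{equation}\label{eq:def_h}
h(y_1,\ldots,y_n)=\sum_{I\text{ absorbing}}(z-1)^{\#I-d-1}=\sum_{j\ge0}h_jz^j.
\end{equation}
The $h_j$ are non-negative integers, as recalled in Section~\ref{sec:proof_odd}. If the points are lifted to generic heights in $\R^{d+1}$, then $h_j$ counts the absorbing $(d+1)$-sets whose lifted hyperplane has exactly $j$ of the other points below it. The number of absorbing $k$-sets is the factorial moment $\sum_j\binom{j}{k-d-1}h_j$.

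For real polynomials in $z$, write $G\succeq G'$ if all coefficients of $G-G'$ are non-negative. Put $[k]_z=1+z+\ldots+z^{k-1}$ and $[0]_z=0$. We strengthen (Ex) to:
\begin{itemize}
\item[($\pm$Ex)] \textit{Symmetric exchangeability:} The joint law of $\xi_1,\ldots,\xi_n$ is invariant under permutations and under changing the sign of any increment.
\end{itemize}

\begin{theorem}\label{theo:waist}
Let the increments satisfy \textup{($\pm$Ex)}, let $n>d\ge1$, and let $f_1,\ldots,f_n\colon\R^D\to\R^d$ be odd Borel maps. Suppose that the vectors $Y_i=f_i(S_i)$ are almost surely in general position. Then
\begin{equation}\label{eq:waist}
\E h(Y_1,\ldots,Y_n)\succeq H_n^{(d)},
\end{equation}
where
\begin{equation}\label{eq:def_H}
H_n^{(d)}:=\sum_{k=d+1}^n2\binom nk\frac{B(k,d+1)+B(k,d+3)+\ldots}{2^kk!}\,(z-1)^{k-d-1}.
\end{equation}
Equality holds if and only if the expected number of absorbing sets of size $d+1$ equals $\binom n{d+1}\big/\bigl(2^d(d+1)!\bigr)$.
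\end{theorem}

For $k\ge1$, the $B(k,j)$ with $j$ of a given parity add up to $2^{k-1}k!$. So~\eqref{eq:KVZ} says precisely that equality holds in~\eqref{eq:waist} when $D=d$ and every $f_i$ is the identity. The bound is therefore attained in all coefficients at once.

\begin{example}\label{ex:d=1}
Let $d=1$ and let $N_n$ count the positive $Y_i$. A set is absorbing when it contains both signs, so
$$
h(Y_1,\ldots,Y_n)=[N_n]_z\,[n-N_n]_z=\frac{z^n+1-z^{N_n}-z^{n-N_n}}{(z-1)^2}.
$$
Since $N_n\eqdistr n-N_n$, inequality~\eqref{eq:waist} states that $N_n$ is dominated by~\eqref{eq:arcsine} in the convex order. Thus~\eqref{eq:waist} is the $d$-dimensional form of that domination.
\end{example}

\begin{corollary}\label{cor:faces}
Assume \textup{($\pm$Ex)} and let $Y_i=f_i(S_i)$ with odd Borel maps $f_i\colon\R^D\to\R^d$. General position is not required. Then for $1\le k\le n$,
$$
\sum_{1\le i_1<\ldots<i_k\le n}\P[0\notin\conv(Y_{i_1},\ldots,Y_{i_k})]
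\le2\binom nk\frac{B(k,d-1)+B(k,d-3)+\ldots}{2^kk!}.
$$
\end{corollary}

\begin{example}
The numbers $B(n,j)/(2^nn!)$ form the law of a sum of independent Bernoulli variables with means $1/(2i)$, $i\le n$. Take $k=n$ and $d\le(\frac12-\varepsilon)\log n$. Then $\conv(Y_1,\ldots,Y_n)$ contains the origin with probability tending to one, uniformly over all symmetric walks and all odd maps.
\end{example}

\subsection{Uniform inequality for random bridges}
A \emph{random bridge} is a walk that satisfies (Ex) and has $S_n=0$ almost surely. Its increments need not be symmetric. Let $\stirling kj$ be the coefficient of $t^j$ in $t(t+1)\ldots(t+k-1)$.

\begin{theorem}\label{theo:bridge}
Let $(S_i)_{i=1}^n$ be a random bridge in $\R^D$, let $d\ge1$ and $n\ge d+2$, and let $f\colon\R^D\to\R^d$ be an odd Borel map. Suppose that $Y_i=f(S_i)$, $1\le i\le n-1$, are almost surely in general position. Then $\E h(Y_1,\ldots,Y_{n-1})\succeq\widehat H_n^{(d)}$, where
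\begin{equation}\label{eq:def_H_Br}
\widehat H_n^{(d)}:=\sum_{k=d+1}^{n-1}\frac2{(k+1)!}\binom{n-1}k\left(\stirling{k+1}{d+2}+\stirling{k+1}{d+4}+\ldots\right)(z-1)^{k-d-1}.
\end{equation}
\end{theorem}

The bridge formula of~\cite{KVZ} shows that the identity map gives equality.

\begin{example}
For $d=1$, the computation in Example~\ref{ex:d=1} shows that the number of positive $Y_i$ is dominated in the convex order by the uniform law on $\{0,\ldots,n-1\}$. This case also follows from Landau's inequalities~\cite{Landau} for the tournament defined by the signs of $f(S_j-S_i)$.
\end{example}

Theorems~\ref{theo:convex}, \ref{theo:waist} and~\ref{theo:bridge} are proved in Section~\ref{sec:chambers} by way of deterministic results on Weyl chambers. Theorems~\ref{theo:limit} and~\ref{theo:levy} are deduced in Section~\ref{sec:limits}.

\section{Relation to nonlinear sections of Weyl chambers}\label{sec:chambers}

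\subsection{Weyl chambers of type $B_n$ and their faces}
Let $V_n=\{-1,0,1\}^n\setminus\{0\}$, and let $e_1,\ldots,e_n$ be the standard basis. A \emph{frame} of length $k$ is a sequence $(b_1,\ldots,b_k)$ of elements of $V_n$ with disjoint supports. Its \emph{face} is the set of \emph{vertices}
$$
\{b_1,\ b_1+b_2,\ \ldots,\ b_1+\ldots+b_k\}.
$$
A face determines its frame. Subsets of faces are faces, and this includes the empty set. The $2^nn!$ faces with $n$ vertices are the \emph{chambers}. Their positive hulls are the Weyl chambers of type $B_n$, that is, the images of the cone $\{\beta_1\ge\ldots\ge\beta_n\ge0\}$ under signed permutations of the coordinates. The vertices of a chamber form a basis of $\Z^n$.

A face or a frame is \emph{positive} if it lies in $\{0,1\}^n$. There are $n!$ positive chambers. We identify a subset of $\{1,\ldots,n\}$ with its indicator vector.

\subsection{Colourings and odd labellings of Weyl chambers}

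\begin{theorem}\label{theo:colour}
Let $\chi\colon\{0,1\}^n\setminus\{0\}\to\{0,1\}$ be arbitrary, and put $N(F)=\sum_{v\in F}\chi(v)$. Let $Q$ be a uniform positive chamber, and let $\widetilde N=\sum_c\#c\cdot\chi(c)$, where $c$ runs over the cycles of a uniform permutation. Then
$$
\E z^{\widetilde N}-\E z^{N(Q)}=(z-1)^2G(z)
$$
for some polynomial $G\succeq0$.
\end{theorem}

An \emph{odd labelling} assigns to each $v\in V_n$ a vector $y_v\in\R^d$, with $y_{-v}=-y_v$. It is \emph{generic} if the labels of each chamber are in general position.

\begin{theorem}\label{theo:odd}
Let $n>d\ge1$ and let $Q$ be a uniform chamber. For every generic odd labelling,
$$
\E h(y_v\colon v\in Q)\succeq H_n^{(d)}.
$$
\end{theorem}

Extend the labelling linearly over each Weyl chamber. The zero set of the resulting map $\R^n\to\R^d$ meets the simplex $\conv Q$ in a polytope, and $h(y_v\colon v\in Q)$ is the $h$-polynomial of that polytope. The theorem says that its mean is smallest when the zero set is a linear subspace.

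\subsection{Proof of Theorems~\ref{theo:convex} and~\ref{theo:waist} given Theorems~\ref{theo:colour} and~\ref{theo:odd}}

\begin{proof}[Proof of Theorem~\ref{theo:convex}]
Apply Theorem~\ref{theo:colour} to $\chi$, conditionally on the increments. By (Ex), $N(Q)\eqdistr N_n$. Taking expectations gives
$$
\E z^{\widetilde N_n}-\E z^{N_n}=(z-1)^2\sum_{j=0}^{n-2}\gamma_jz^j,\qquad\gamma_j\ge0.
$$
The linear map $z^j\mapsto\psi(j)$ turns this into~\eqref{eq:second_diff}.

To find $\sum_j\gamma_j$, take $\psi(j)=\binom j2$, whose second difference is $1$. For $i<k$, let $\chi_1,\chi_2,\chi_{12}$ be the values of $\chi$ on $\{1,\ldots,i\}$, on $\{i+1,\ldots,k\}$ and on their union. By (Ex) and the substitution $i\mapsto k-i$,
$$
\E\binom{N_n}2=\sum_{i<k}\E[\chi_1\chi_{12}]=\frac12\sum_{i<k}\E[(\chi_1+\chi_2)\chi_{12}].
$$
For $k\le n$, the expected number of cycles of length $k$ is $1/k$. The expected number of ordered pairs of distinct cycles of lengths $i$ and $k-i$ is $1/(i(k-i))$. Hence
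$$
\E\binom{\widetilde N_n}2=\frac12\sum_{i<k}\E[\chi_{12}+\chi_1\chi_2].
$$
The difference is $\frac12\sum_{i<k}\E[(\chi_{12}-\chi_1)(\chi_{12}-\chi_2)]=\delta_n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:waist} and Corollary~\ref{cor:faces}]
For $v\in V_n$ with $k$ non-zero coordinates, put $y_v=f_k(\sum_iv_i\xi_i)$. This labelling is odd. By ($\pm$Ex), the labels along each chamber have the law of $(Y_1,\ldots,Y_n)$. In particular the labelling is almost surely generic, and Theorem~\ref{theo:odd} gives~\eqref{eq:waist}. A polynomial with non-negative coefficients is zero if and only if it vanishes at $z=1$. This is the stated condition for equality.

The corollary is trivial for $k\le d$, so let $k>d$. Replace $z$ by $1+z$ in Theorem~\ref{theo:odd}, which preserves $\succeq$, and compare the coefficients of $z^{k-d-1}$. This bounds the mean number of absorbing $k$-subsets of $Q$ from below. Subtracting from $\binom nk$ gives the required bound for every generic odd labelling. Generic labellings are dense among odd ones, because no chamber contains a pair $\pm v$. A non-absorbing set stays non-absorbing under small perturbations. So the bound holds for every odd labelling, and we take expectations.
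\end{proof}

\subsection{Columns of chambers}
Let $F=\{v_1,\ldots,v_k\}$ be a face, listed by increasing support, and put $v_0=0$. Let $w\in V_n$ have support disjoint from that of $v_k$. Inserting $w$ into the frame of $F$ at all possible places gives the \emph{column} of faces
$$
C_i=C_i(F,w)=\{v_1,\ldots,v_i,\ v_i+w,\ldots,v_k+w\},\qquad0\le i\le k.
$$
Its \emph{walls} and \emph{ridges} are
$$
W_i=C_i\setminus\{v_i\}=C_{i-1}\setminus\{v_{i-1}+w\},\qquad R_i=W_i\setminus\{v_i+w\},\qquad1\le i\le k.
$$
We also put $W_{k+1}=C_k\setminus\{v_k+w\}=F$.

\begin{example}
For $F=\{e_1,e_1+e_2\}$ and $w=e_3$, the column consists of the Weyl chambers
$$
\beta_3\ge\beta_1\ge\beta_2\ge0,\qquad\beta_1\ge\beta_3\ge\beta_2\ge0,\qquad\beta_1\ge\beta_2\ge\beta_3\ge0.
$$
The walls $W_1,W_2$ lie in the planes $\beta_3=\beta_1$ and $\beta_3=\beta_2$. The union of the column is the cone spanned by $F$ and $w$.
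\end{example}

For a function $g$ from faces to real polynomials in $z$, define
\begin{equation}\label{eq:def_Gamma}
\Gamma_g(F,w)=g(C_0)+\sum_{i=1}^k\bigl(g(C_i)-(1+z)g(W_i)+z\,g(R_i)\bigr).
\end{equation}

We use two random models. In the \emph{positive model}, $x_1,\ldots,x_{n-1}$ are $e_1,\ldots,e_{n-1}$ in uniform random order, $x_n=e_n$, and $Q$ is a uniform positive chamber. In the \emph{signed model}, $x_1,\ldots,x_n$ are in addition multiplied by independent uniform signs, and $Q$ is uniform among all chambers. In both models, for $0\le m\le n-1$, let $F_m$ be the face with frame $(x_1,\ldots,x_m)$, and let $w_m=x_{m+1}+\ldots+x_n$.

\begin{lemma}\label{lem:average}
In either model, for every $g$,
$$
n\,\E g(Q)=\sum_{m=0}^{n-1}\Bigl([n-m]_z\,\E\Gamma_g(F_m,w_m)-z\,[n-m-1]_z\,\E g(F_m)\Bigr).
$$
\end{lemma}

\begin{proof}
Denote the faces, walls and ridges of the column of $(F_m,w_m)$ by $C_{m,i}$, $W_{m,i}$, $R_{m,i}$. Put $a_m=\sum_{i=0}^m\E g(C_{m,i})$ and $a_{-1}=a_{-2}=0$. The frame of $C_{m,i}$ is $(x_1,\ldots,x_i,w_m,x_{i+1},\ldots,x_m)$. In particular $a_{n-1}=n\,\E g(Q)$.

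The frame of $W_{m,i}$ is $(x_1,\ldots,x_{i-1},x_i+w_m,x_{i+1},\ldots,x_m)$. Since $x_1,\ldots,x_{n-1}$ are exchangeable, $W_{m,i}\eqdistr C_{m-1,i-1}$. For $i<m$, the frame of $R_{m,i}$ is obtained by merging $x_{i+1}$ into the same block, so $R_{m,i}\eqdistr C_{m-2,i-1}$. Finally, $R_{m,m}=F_{m-1}$. Taking expectations in~\eqref{eq:def_Gamma},
$$
a_m-(1+z)a_{m-1}+za_{m-2}=\E\Gamma_g(F_m,w_m)-z\,\E g(F_{m-1}),
$$
where the last term is absent for $m=0$. We have
$$
\frac1{1-(1+z)x+zx^2}=\sum_{k\ge0}[k+1]_z\,x^k.
$$
So $a_{n-1}$ is the sum of the right-hand sides with weights $[n-m]_z$. Shifting the index in the last term gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:colour}}
Let $\mathcal C$ be the set of polynomials $(z-1)^2G$ with $G\succeq0$. It is closed under addition and under multiplication by polynomials with non-negative coefficients. Put $g(F)=z^{N(F)}$, which makes sense for any set $F$ of positive vertices.

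Consider the column of a positive pair $(F,w)$, and put
$$
U_i=\{v_1,\ldots,v_i,\ w,\ v_{i+1}+w,\ldots,v_k+w\},\qquad0\le i\le k.
$$
Geometrically, $U_i$ spans the union of the cones of $C_0,\ldots,C_i$. We have $U_0=C_0$ and $U_k=F\cup\{w\}$.

Fix $1\le i\le k$, and let $a=z^{\chi(v_i)}$, $b=z^{\chi(w)}$, $c=z^{\chi(v_i+w)}$. The values of $g$ on $U_i$, $U_{i-1}$, $C_i$, $W_i$ equal $g(R_i)$ times $ab$, $bc$, $ac$, $c$, respectively. Since $c\in\{1,z\}$, we have $(1+z)c-z=c^2$. Therefore
$$
g(U_i)-g(U_{i-1})-\bigl(g(C_i)-(1+z)g(W_i)+z\,g(R_i)\bigr)=g(R_i)(a-c)(b-c).
$$
The product $(a-c)(b-c)$ is either $0$ or $(z-1)^2$. Summing over $i$, we find that
$$
z^{N(F)+\chi(w)}-\Gamma_g(F,w)\in\mathcal C.
$$

Insert this into Lemma~\ref{lem:average} for the positive model. Since $[k]_z\,z^{\chi}-z[k-1]_z=z^{k\chi}$ for $\chi\in\{0,1\}$, we obtain
\begin{equation}\label{eq:one_cycle}
\frac1n\sum_{m=0}^{n-1}\E z^{(n-m)\chi(w_m)+N(F_m)}-\E z^{N(Q)}\in\mathcal C.
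\end{equation}
If $m$ is uniform on $\{0,\ldots,n-1\}$, then $w_m$ has the law of the cycle through $n$ of a uniform permutation, and $n-m$ is the length of that cycle. Given the cycle, the rest of the permutation is uniform on the other $m$ indices. Given $w_m$, the face $F_m$ is a uniform positive chamber on those same indices. By induction on $n$, the case $n=0$ being trivial, $\E z^{\widetilde N}$ minus the first term in~\eqref{eq:one_cycle} lies in $\mathcal C$. Adding~\eqref{eq:one_cycle} completes the proof. \qed

\subsection{Proof of Theorem~\ref{theo:odd}}\label{sec:proof_odd}
For $d\ge2$, the labels of $U_i$ no longer record how the zero set passes through the merged cone. We therefore replace $h$ by a rank that can be attached to any union of chambers. We first bound the mean rank from below in an abstract setting, and then construct ranks that lie below $h$.

\medskip\noindent
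\textbf{A recurrence for the extremal polynomials.}
Define $H_n^{(d)}$ by~\eqref{eq:def_H} for all $n,d\ge0$. Then $H_n^{(0)}=[n]_z$ and $H_0^{(d)}=0$. We claim that for $n,d\ge1$,
\begin{equation}\label{eq:rec_H}
2n\,H_n^{(d)}=\sum_{m=0}^{n-1}\Bigl((1+z^{n-m})H_m^{(d)}+[n-m]_z\,H_m^{(d-1)}\Bigr).
\end{equation}
Put $\Lambda=\frac12\log\frac{1-x}{1-zx}$. By the binomial series and the identity $\sum_n\binom nkx^n=x^k/(1-x)^{k+1}$,
$$
\sum_{n,k,j}\binom nk\frac{B(k,j)}{2^kk!}(z-1)^kt^jx^n
=\frac1{1-x}\Bigl(1-\frac{(z-1)x}{1-x}\Bigr)^{-\frac{1+t}2}
=\frac{e^{t\Lambda}}{\sqrt{(1-x)(1-zx)}}.
$$
Consequently
$$
\mathcal H_d:=\sum_nH_n^{(d)}x^n=\frac{2(z-1)^{-d-1}}{\sqrt{(1-x)(1-zx)}}\left(\frac{\Lambda^{d+1}}{(d+1)!}+\frac{\Lambda^{d+3}}{(d+3)!}+\ldots\right).
$$
Since $2\partial_x\Lambda=(z-1)/((1-x)(1-zx))$, differentiation gives
$$
2\partial_x\mathcal H_d=\Bigl(\frac1{1-x}+\frac z{1-zx}\Bigr)\mathcal H_d+\frac{\mathcal H_{d-1}}{(1-x)(1-zx)}.
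$$
The coefficient of $x^{n-1}$ is~\eqref{eq:rec_H}.

\medskip\noindent
\textbf{Ranks of functionals.}
Let $K$ be a field of characteristic two and let $\Pi$ be a polynomial ring over $K$ in finitely many variables. Let $\Pi_j$ be its homogeneous part of degree $j$, with $\Pi_j=0$ for $j<0$. A \emph{functional of degree $r$} is a linear map $\mu\colon\Pi_r\to K$. For $P\in\Pi_j$, let $P\mu$ be the functional $P'\mapsto\mu(PP')$ of degree $r-j$. Define
$$
\rk_j\mu=\dim_K(\Pi_j\mu),\qquad\rk\mu=\sum_{j\ge0}(\rk_j\mu)z^j\in\Z[z].
$$

\begin{lemma}\label{lem:glue}
Let $\mu_1,\mu_2$ be functionals of the same degree, and let $\ell_1,\ell_2\in\Pi_1$ satisfy $\ell_1\mu_1=\ell_2\mu_2=:\omega$. Then
$$
\rk\mu_1+\rk\mu_2\succeq\rk(\mu_1+\mu_2)+(1+z)\rk\omega-z\rk\bigl((\ell_1+\ell_2)\omega\bigr).
$$
\end{lemma}

\begin{proof}
Fix $j$. The map $(\alpha_1,\alpha_2)\mapsto\ell_1\alpha_1-\ell_2\alpha_2$ sends $\Pi_j\mu_1\times\Pi_j\mu_2$ onto $\Pi_j\omega$. So its kernel $E$ has dimension $\rk_j\mu_1+\rk_j\mu_2-\rk_j\omega$.

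Consider the map $(\alpha_1,\alpha_2)\mapsto\alpha_1+\alpha_2$ on $E$. Its image contains $\Pi_j(\mu_1+\mu_2)$, because $(P\mu_1,P\mu_2)\in E$ for $P\in\Pi_j$. Note that $\Pi_{j-1}\omega$ lies in both $\Pi_j\mu_1$ and $\Pi_j\mu_2$. Hence the kernel of this map contains all pairs $(\alpha,-\alpha)$ with $\alpha\in\Pi_{j-1}\omega$ and $(\ell_1+\ell_2)\alpha=0$. These form a space of dimension $\rk_{j-1}\omega-\rk_{j-1}((\ell_1+\ell_2)\omega)$. Adding the bounds for the image and the kernel proves the inequality for the coefficient of $z^j$.
\end{proof}

\medskip\noindent
\textbf{Systems of functionals.}
For $d\ge0$, a \emph{$d$-system} on $V_n$ consists of an additive map $v\mapsto\ell_v$ from $\Z^n$ to $\Pi_1$ and, for each face $F$, a functional $\mu_F$ of degree $\#F-d-1$. We require:
\begin{itemize}
\item[(S1)] $\ell_v\mu_F=\mu_{F\setminus\{v\}}$ for all $v\in F$.
\item[(S2)] $\mu_{-F}=\mu_F$.
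\item[(S3)] For every frame $b$ of length $d+1$ we have $\sum_F\mu_F(1)\ne0$. Here $F$ runs over the faces whose frames are signed permutations of $b$, one from each pair $\pm F$.
\end{itemize}
The restriction of a $d$-system to a subset of the coordinates is again a $d$-system.

\begin{lemma}\label{lem:column}
Assume \textup{(S1)}. Put $g(F)=\rk\mu_F$ and $\mu_{F,w}=\sum_i\mu_{C_i(F,w)}$. Then:
\begin{itemize}
\item[(i)] $\ell_w\mu_{F,w}=\mu_F$;
\item[(ii)] $\ell_v\mu_{F,w}=\mu_{F\setminus\{v\},w}$ for $v\in F$;
\item[(iii)] $\Gamma_g(F,w)\succeq\rk\mu_{F,w}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu_i=\mu_{C_0}+\ldots+\mu_{C_i}$. By (S1), $\ell_w\mu_{C_0}=\mu_{W_1}$. For $i\ge1$, the identity $\ell_w=\ell_{v_i+w}-\ell_{v_i}$ gives $\ell_w\mu_{C_i}=\mu_{W_{i+1}}-\mu_{W_i}$. Hence
\begin{equation}\label{eq:telescope}
\ell_w\nu_i=\mu_{W_{i+1}},\qquad0\le i\le k.
\end{equation}
The case $i=k$ is (i).

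For (ii), let $v=v_j$, and write $\ell_{v_j}=\ell_{v_j+w}-\ell_w$ in the terms with $i<j$. Then
$$
\ell_{v_j}\mu_{F,w}=\sum_{i<j}\mu_{C_i\setminus\{v_j+w\}}-\ell_w\nu_{j-1}+\mu_{W_j}+\sum_{i>j}\mu_{C_i\setminus\{v_j\}}.
$$
The middle terms cancel by~\eqref{eq:telescope}. The remaining faces form the column of $(F\setminus\{v_j\},w)$.

For (iii), apply Lemma~\ref{lem:glue} to $\nu_{i-1}$ and $\mu_{C_i}$, with the forms $\ell_w$ and $\ell_{v_i}$. Here $\omega=\mu_{W_i}$ and $(\ell_w+\ell_{v_i})\omega=\mu_{R_i}$. We get
$$
g(C_i)-(1+z)g(W_i)+z\,g(R_i)\succeq\rk\nu_i-\rk\nu_{i-1}.
$$
Sum over $1\le i\le k$ and add $g(C_0)=\rk\nu_0$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $d$-system on $V_n$ and a uniform chamber $Q$, we have $\E\rk\mu_Q\succeq H_n^{(d)}$.
\end{proposition}

\begin{proof}
Let $d=0$. By (S3), $\mu_{\{v\}}\ne0$ for each vertex $v$. By (S1), it follows that $\mu_F\ne0$ for each non-empty face, and then that $\Pi_j\mu_Q\ne0$ for $0\le j\le n-1$. So $\rk\mu_Q\succeq[n]_z$.

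We now use induction on $n$, for all $d$ simultaneously. The case $n=0$ is trivial, so let $n,d\ge1$. Fix $w\in V_n$. For faces $F$ on the coordinates outside the support of $w$, put
$$
\mu^w_F=\mu_{F,w}+\mu_{F,-w}.
$$
This is a $(d-1)$-system on those coordinates. Indeed, $\mu_F^w$ has degree $\#F-d$, and (S1) is Lemma~\ref{lem:column}(ii). Property (S2) follows from $C_i(-F,-w)=-C_i(F,w)$. For (S3), let $b$ be a frame of length $d$ on those coordinates. Each signed permutation of $(b,w)$ arises exactly once by inserting $w$ or $-w$ into a signed permutation of $b$. As $d\ge1$, choosing one face from each pair $\pm F$ also chooses one from each opposite pair of the enlarged faces. So the sum in (S3) for $\mu^w$ and $b$ equals the sum for $\mu$ and $(b,w)$.

By Lemma~\ref{lem:column}(i), we may apply Lemma~\ref{lem:glue} to $\mu_{F,w}$ and $\mu_{F,-w}$, with the forms $\ell_w$ and $\ell_{-w}$, whose sum is zero. Together with Lemma~\ref{lem:column}(iii), this gives
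$$
\Gamma_g(F,w)+\Gamma_g(F,-w)\succeq(1+z)\rk\mu_F+\rk\mu_F^w.
$$
In the signed model, $(F_m,w_m)\eqdistr(F_m,-w_m)$. Also $(1+z)[k]_z-2z[k-1]_z=1+z^k$. So Lemma~\ref{lem:average} yields
$$
2n\,\E\rk\mu_Q\succeq\sum_{m=0}^{n-1}\Bigl((1+z^{n-m})\,\E\rk\mu_{F_m}+[n-m]_z\,\E\rk\mu_{F_m}^{w_m}\Bigr).
$$
Given $w_m$, the face $F_m$ is a uniform chamber on the other $m<n$ coordinates. By the induction hypothesis, the two expectations on the right dominate $H_m^{(d)}$ and $H_m^{(d-1)}$, respectively. Now use~\eqref{eq:rec_H}.
\end{proof}

\medskip\noindent
\textbf{The system of an odd labelling.}
The functional constructed next is a version modulo two of the Jeffrey--Kirwan residue; see~\cite{BV}. Step~3 below is the familiar shelling argument for face rings~\cite{Stanley}. Related pairings in characteristic two, for arbitrary simplicial cycles, appear in~\cite{APP}. We give the details so that none of this theory is needed.

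\begin{proposition}\label{prop:upper}
Let $n>d\ge1$. For every generic odd labelling there is a $d$-system such that $h(y_v\colon v\in Q)\succeq\rk\mu_Q$ for every chamber $Q$.
\end{proposition}

\begin{proof}
Let $L_1,\ldots,L_n$ be affine functions of $u=(u_0,\ldots,u_d)$ whose $n(d+2)$ coefficients are independent indeterminates over $\mathbb F_2$. Let $K$ be the field generated by these coefficients, and let $\Pi=K[u_0,\ldots,u_d]$. For $v\in\Z^n$ put $L_v=\sum_iv_iL_i$, and let $\ell_v$ be the linear part of $L_v$.

The vertices of a face $F$ belong to a basis of $\Z^n$, so the coefficients of the $L_v$, $v\in F$, are algebraically independent. Therefore, for $I\subset F$ with $\#I=d+1$, the determinant $\det_I$ of the forms $\ell_v$, $v\in I$, is non-zero. In characteristic two it does not depend on their order. The functions $L_v$, $v\in I$, have a unique common zero $u_I\in K^{d+1}$, and $L_v(u_I)\ne0$ for $v\in F\setminus I$. For any $P\in\Pi$, put
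\begin{equation}\label{eq:def_mu}
M_F(P)=\sum_{\substack{I\subset F,\ \#I=d+1\\ I\text{ absorbing}}}\frac{P(u_I)}{\det_I\,\prod_{v\in F\setminus I}L_v(u_I)}.
\end{equation}
Let $\mu_F$ be the restriction of $M_F$ to $\Pi_{\#F-d-1}$. It vanishes unless $F$ is absorbing. Property (S2) holds because $L_{-v}=L_v$ and the labelling is odd.

\smallskip\noindent
\textit{Step 1: Property \textup{(S1)}.}
We may assume $\#F\ge d+2$, since otherwise both sides of (S1) have negative degree. We first show that
\begin{equation}\label{eq:vanish}
M_F(P)=0\qquad\text{if }\deg P<\#F-d-1.
\end{equation}
Choose $e\in\R^d$ outside the linear span of any $d-1$ labels of $F$. Call a $d$-set $J\subset F$ \emph{marked} if $e$ lies in the positive hull of its labels. For a $(d+1)$-set $I\subset F$, the non-negative solutions of $\sum_{v\in I}\lambda_vy_v=e$ form a convex subset of a line. By general position, this subset is a ray if $I$ is absorbing. Otherwise it is empty or a segment of positive length. Its endpoints correspond to the marked subsets of $I$. Thus $I$ is absorbing exactly when it has an odd number of marked subsets. In characteristic two we may therefore replace the sum in~\eqref{eq:def_mu} by the sum over all marked $J$ and all $I=J\cup\{v\}$, $v\in F\setminus J$.

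Fix $J$. Parametrize the line $\{u\colon L_v(u)=0\text{ for }v\in J\}$ as $u(t)=u(0)+t\theta$, where $\theta$ is the cofactor vector, so that $\ell_v(\theta)=\det_{J\cup\{v\}}$ for $v\in F\setminus J$. Then $L_v(u(t))=\det_{J\cup\{v\}}\cdot(t-t_v)$ with distinct $t_v\in K$. The terms belonging to $J$ add up to
$$
\frac1{\prod_{v\in F\setminus J}\det_{J\cup\{v\}}}\ \sum_{v\in F\setminus J}\frac{P(u(t_v))}{\prod_{v'\in F\setminus J,\ v'\ne v}(t_v-t_{v'})}.
$$
By Lagrange interpolation at the $\#F-d$ points $t_v$, the last sum is the coefficient of $t^{\#F-d-1}$ in $P(u(t))$, which is zero. This proves~\eqref{eq:vanish}.

Directly from~\eqref{eq:def_mu}, $M_F(L_vP)=M_{F\setminus\{v\}}(P)$ for $v\in F$. For $P\in\Pi_{\#F-d-2}$, the constant term of $L_v$ contributes nothing, by~\eqref{eq:vanish}. This is (S1).

\smallskip\noindent
\textit{Step 2: Property \textup{(S3)}.}
Let $b$ be a frame of length $d+1$. The faces obtained from $b$ by signed permutations are bases of the same lattice, so they have the same determinant in $K$. It remains to show that an odd number of the pairs $\pm F$ are absorbing.

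The cones of these faces tile the linear span of $b$. Extending the labelling linearly over them gives an odd continuous map from the $d$-dimensional unit sphere of that span to $\R^d$. By general position, this map has one zero in the interior of the cone of each absorbing face, is a local homeomorphism there, and has no other zeros. In particular it does not vanish on the equator spanned by $b_1,\ldots,b_d$. Borsuk's theorem states that an odd continuous self-map of a sphere has odd degree~\cite[Proposition~2B.6]{Hatcher}. Applied to the normalized map on the equator, it shows that an open hemisphere contains an odd number of zeros. The hemisphere contains exactly one zero from each opposite pair, and (S3) follows.

\smallskip\noindent
\textit{Step 3: Comparison with $h$.}
We may assume that $Q$ is absorbing. For $F\subset Q$, let
$$
\Delta_F=\Bigl\{\lambda\in[0,\infty)^Q\colon\sum_v\lambda_v=1,\ \sum_v\lambda_vy_v=0,\ \lambda_v=0\text{ for }v\notin F\Bigr\}.
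$$
By general position, the vertices of the polytope $\Delta_Q$ correspond, through their supports, to the absorbing $(d+1)$-sets $I$. Near the vertex $I$, the numbers $\lambda_v$, $v\notin I$, are affine coordinates in which $\Delta_Q$ is an orthant. So $\Delta_Q$ is a simple polytope of dimension $r=n-d-1$. Its non-empty faces are the $\Delta_F$ with $F$ absorbing. They are distinct, and $\dim\Delta_F=\#F-d-1$.

Fix a linear height function taking distinct values at the vertices. Let $I^{\downarrow}$ be the set of $v\in Q\setminus I$ for which the edge $\Delta_{I\cup\{v\}}$ descends from $I$. The faces $\Delta_F$ with highest vertex $I$ are exactly those with $I\subset F\subset I\cup I^{\downarrow}$. Grouping the terms of~\eqref{eq:def_h} accordingly,
$$
h(y_v\colon v\in Q)=\sum_Iz^{\#I^{\downarrow}}.
$$
Reversing the height function shows that $h_j=h_{r-j}$.

If $F$ is absorbing, the forms $\ell_v$, $v\in F$, span $\Pi_1$. By (S1) and induction on $j$, the space $\Pi_j\mu_Q$ is therefore spanned by the $\mu_F$ with $F\subset Q$ absorbing and $\#F=n-j$. We claim that the sets of the form $F=I\cup I^{\downarrow}$ suffice. Suppose that $\Delta_F$ has highest vertex $I$ and that there is some $v'\in I^{\downarrow}\setminus F$. Write $\ell_{v'}=\sum_{v\in I}c_v\ell_v$. Then
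$$
\mu_F=\ell_{v'}\mu_{F\cup\{v'\}}=\sum_{v\in I}c_v\,\mu_{(F\cup\{v'\})\setminus\{v\}}.
$$
Each face on the right lies in $\Delta_{F\cup\{v'\}}$ and misses its highest vertex, which is $I$. So it is either empty, in which case its functional is zero, or has a lower highest vertex. The claim follows by induction on the height of the highest vertex.

A set $I\cup I^{\downarrow}$ has $n-j$ elements when $\#I^{\downarrow}=r-j$. Hence $\rk_j\mu_Q\le h_{r-j}=h_j$.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together prove Theorem~\ref{theo:odd}. \qed

\subsection{Weyl chambers of type $A_{n-1}$ and the proof of Theorem~\ref{theo:bridge}}
Let $\one=(1,\ldots,1)$. The positive chambers, taken modulo $\R\one$, span the Weyl chambers of type $A_{n-1}$. The vertex opposite to $v$ is now $\one-v$. If a positive face contains $\one$, then reversing its frame replaces each of its other vertices by the opposite one.

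For $v\in\{0,1\}^n\setminus\{0,\one\}$, put $y_v=f(\sum_iv_i\xi_i)$. Almost surely, $y_{\one-v}=-y_v$ and the labels of each positive chamber are in general position. By (Ex), it is enough to prove for every such labelling that
\begin{equation}\label{eq:bridge_det}
\E h(y_v\colon v\in Q\setminus\{\one\})\succeq\widehat H_n^{(d)},
\end{equation}
where $Q$ is a uniform positive chamber.

A \emph{bridge $d$-system} consists of an additive map $\ell$ and functionals $\mu_F$ of degree $\#F-d-2$, indexed by the positive faces. They must satisfy (S1) and the following two conditions:
\begin{itemize}
\item[(S2$'$)] $\mu_F=0$ unless $\one\in F$, and $\mu_F$ is unchanged when the frame of $F$ is reversed.
\item[(S3$'$)] For every positive frame of length $d+2$ with sum $\one$, we have $\sum_F\mu_F(1)\ne0$. The sum is over the reorderings of the frame, one from each pair of mutually reversed ones.
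\end{itemize}

To construct one, take $L_1,\ldots,L_{n-1}$ as in Proposition~\ref{prop:upper}, and put $L_n=L_1+\ldots+L_{n-1}$. Then $L_{\one}=0$ and $L_{\one-v}=L_v$. If $\one\in F$, define $\mu_F$ by~\eqref{eq:def_mu} applied to $F\setminus\{\one\}$. Otherwise put $\mu_F=0$. Condition (S2$'$) is clear, and (S1) is trivial if $v=\one$ or $\one\notin F$. The vertices of a face other than $\one$ belong to a basis of $\Z^n/\Z\one$, so Steps~1 and~3 apply unchanged. Step~2 applies to the $(d+1)$-dimensional space spanned by the frame modulo $\R\one$, with the equator on which the coefficients of $b_1$ and $b_2$ agree. We obtain a bridge $d$-system with $h(y_v\colon v\in Q\setminus\{\one\})\succeq\rk\mu_Q$.

It remains to show that $\E\rk\mu_Q\succeq\widehat H_n^{(d)}$ for every bridge $d$-system, with $\widehat H_n^{(d)}$ defined by~\eqref{eq:def_H_Br} for all $n\ge1$, $d\ge0$. We use induction on $d$. For $d=0$, conditions (S3$'$) and (S1) give $\rk\mu_Q\succeq[n-1]_z=\widehat H_n^{(0)}$.

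Let $d\ge1$. In the positive model, $\one\notin F_m$, so $\mu_{F_m}=0$. Lemmas~\ref{lem:average} and~\ref{lem:column}, which involve only positive faces here, give
$$
n\,\E\rk\mu_Q\succeq\sum_{m=1}^{n-1}[n-m]_z\,\E\rk\mu_{F_m,w_m}.
$$
Given $w_m$, the family $F\mapsto\mu_{F,w_m}$ is a bridge $(d-1)$-system on the other $m$ coordinates. Indeed, (S1) is Lemma~\ref{lem:column}(ii). The faces of the column contain $\one$ only if $\one-w_m\in F$, and inserting $w_m$ at all places commutes with reversal. This gives (S2$'$). The sum in (S3$'$) for a frame $b$ of length $d+1\ge2$ equals the original sum for $(b,w_m)$. By induction,
\begin{equation}\label{eq:rec_Br}
n\,\E\rk\mu_Q\succeq\sum_{m=1}^{n-1}[n-m]_z\,\widehat H_m^{(d-1)}.
\end{equation}

Finally, with $\Lambda$ as before, the binomial series gives
$$
\sum_{n\ge1}\sum_{k,j}\binom{n-1}k\stirling{k+1}j\frac{(z-1)^{k+1}}{(k+1)!}\,t^jx^n=e^{2t\Lambda}-1.
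$$
Hence
$$
\widehat{\mathcal H}_d:=\sum_{n\ge1}\widehat H_n^{(d)}x^n=\frac2{(z-1)^{d+2}}\left(\frac{(2\Lambda)^{d+2}}{(d+2)!}+\frac{(2\Lambda)^{d+4}}{(d+4)!}+\ldots\right),
$$
and $\partial_x\widehat{\mathcal H}_d=\widehat{\mathcal H}_{d-1}/((1-x)(1-zx))$. So the right-hand side of~\eqref{eq:rec_Br} equals $n\widehat H_n^{(d)}$. This proves~\eqref{eq:bridge_det}. \qed

\section{Proofs by reduction to the occupation time inequality}\label{sec:limits}

\subsection{Proof of Theorem~\ref{theo:limit}}
The first condition in~\eqref{eq:spitzer} says that $\E N_n/n\to p=\E Z_p$. It is therefore necessary, and we assume it from now on. We first show that $\widetilde N_n/n$ converges weakly to $Z_p$.

Let $\kappa_n$ be uniform on $\{1,\ldots,n\}$. Given $\kappa_n=k$, let $\eta_n$ be Bernoulli with mean $\P[S_k\in A_k]$. Removing the cycle through $n$ gives
\begin{equation}\label{eq:fixed}
\widetilde N_n\eqdistr\kappa_n\eta_n+\widetilde N_{n-\kappa_n},
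\end{equation}
where on the right the variables $\widetilde N_m$ are independent of $(\kappa_n,\eta_n)$, and $\widetilde N_0=0$. By our assumption, $(\kappa_n/n,\eta_n)$ converges weakly to an independent pair $(U,\eta)$, with $U$ uniform on $[0,1]$ and $\eta$ Bernoulli with mean $p$.

Relation~\eqref{eq:fixed} also holds for cycle marks of constant mean $p$. In that case $\widetilde N_n$ has the law~\eqref{eq:polya}, and passing to the limit gives $Z_p\eqdistr U\eta+(1-U)Z_p$, with $Z_p$ independent of $(U,\eta)$. Returning to the general case, let $\rho_n\le1$ be the $L^1$ Wasserstein distance between $\widetilde N_n/n$ and $Z_p$, and put $\rho_0=0$. Comparing the two distributional equations,
$$
\rho_n\le\E\bigl[(1-\kappa_n/n)\rho_{n-\kappa_n}\bigr]+o(1).
$$
Thus $\limsup\rho_n\le\frac12\limsup\rho_n$, and $\rho_n\to0$.

The statement on limit points now follows from Theorem~\ref{theo:convex}. By~\eqref{eq:second_diff}, for $\psi\in C^2[0,1]$,
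$$
\bigl|\E\psi(\widetilde N_n/n)-\E\psi(N_n/n)\bigr|\le\frac{\delta_n}{2n^2}\max|\psi''|,
$$
with equality for $\psi(x)=x^2$. Hence $N_n/n$ has the same limit as $\widetilde N_n/n$ if and only if $\delta_n/n^2\to0$. \qed

\subsection{Proof of Theorem~\ref{theo:levy}}
We sample the process at random times, a device also used in~\cite{KVZ,ADP}. Let $\tau_1,\tau_2,\ldots$ be i.i.d.\ uniform on $[0,1]$ and independent of $X$. Let $S_1,\ldots,S_n$ be the values of $X$ at $\tau_1,\ldots,\tau_n$, listed in time order. The spacings of these times are exchangeable, so the increments of this walk satisfy (Ex). Take $A_i=A$.

Given the spacings and $\pi$, the sums over the cycles are independent, and each has the law of some $X_t$ with $0<t\le1$. So the marks are i.i.d.\ Bernoulli with mean $p$, and $\widetilde N_n$ has the law~\eqref{eq:polya}. On the other hand, given $X$, the variable $N_n$ is binomial with parameters $n$ and $T$. Hence $N_n/n\to T$ in probability. Theorem~\ref{theo:convex} and bounded convergence give $T\cx Z_p$.

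For $n=2$ we have $\E\binom{N_2}2=\E T^2$ and $\E\binom{\widetilde N_2}2=p(p+1)/2=\E Z_p^2$. Therefore
$$
\Var Z_p-\Var T=\frac{\delta_2}2=\frac12\,\P\bigl[\ind_A(\xi_1)=\ind_A(\xi_2)\ne\ind_A(\xi_1+\xi_2)\bigr].
$$
Assume now that each $X_t$ has an almost everywhere positive density. If $A$ agrees up to a null set with a half-space bounded by a linear hyperplane, then $\delta_n=0$ for all $n$, and $T\eqdistr Z_p$. It remains to show that $\delta_2=0$ forces $A$ to be of this form.

Let $G_1$ and $G_0$ be the sets of Lebesgue density points of $A$ and of its complement, and let $O_1$ and $O_0$ be their interiors. Since $(\xi_1,\xi_2)$ has an almost everywhere positive density, $\delta_2=0$ implies that the convolution $\ind_A*\ind_A$ vanishes almost everywhere outside $A$. If $x,x'\in G_1$, this convolution is positive at $x+x'$. It is lower semicontinuous, so it is positive on a neighbourhood of $x+x'$. That neighbourhood lies in $A$ up to a null set. Thus $G_1+G_1\subset O_1$, and in the same way $G_0+G_0\subset O_0$.

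It follows that $O_0$ and $O_1$ are disjoint non-empty open sets, each closed under addition. Their union contains $2(G_0\cup G_1)$, so it has full measure. The sets $\bigcup_{k\ge1}O_i/k$, $i=0,1$, are open and closed under addition and positive rational multiples. Hence they are convex cones. They are disjoint, because $kx\in O_0$ and $lx\in O_1$ would give $klx\in O_0\cap O_1$. So a linear hyperplane separates $O_0$ from $O_1$. Since $O_0\cup O_1$ has full measure, $A$ agrees almost everywhere with one of the two half-spaces bounded by this hyperplane. \qed

\end{document}
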